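\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bB}{\boldsymbol{\mathcal{B}}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\begin{document}

\title[A short proof of convergence of cluster and virial expansions]{A SHORT PROOF OF THE CONVERGENCE OF CLUSTER AND\\ VIRIAL EXPANSIONS FOR REPULSIVE GASES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cluster and virial expansions, repulsive gases, tree bounds}

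\begin{abstract}
We give a short proof of the theorems of Fern\'andez and Nguyen on cluster and virial expansions of repulsive gases. The cluster theorem is obtained in its full generality: arbitrary measure spaces, complex pair weights and term-by-term domination by trees. The proof rests on one lemma, which records what happens to a connected graph, and to a tree, when a neighbor of the root is deleted. By induction the lemma gives the tree bound. By integration it gives a renewal equation for the density, from which the bound on the virial coefficients follows at once. No partition schemes, Kirkwood--Salsburg equations, mergings of trees or doubly connected graphs are needed.
\end{abstract}

\maketitle

\section{Introduction}

The pressure of a dilute classical gas has two standard representations as a power series. The \emph{virial expansion} takes the density as its variable. Mayer's \emph{cluster expansion} takes the fugacity, and its coefficients are sums over connected graphs. Eliminating the fugacity turns the second series into the first. Explicit bounds on their radii of convergence have been sought since the 1960s \cite{Gr62,LP,Pen,Rue}.

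For repulsive interactions the reference result is the criterion of Fern\'andez and Procacci, first proven for hard-core polymers \cite{FP} and hard spheres \cite{FPS}. It improves on the classical bound by retaining, in a sum over trees, the repulsion between children of a common vertex. Fern\'andez and Nguyen \cite{FN} established it for general measure spaces and complex pair weights of modulus at most one. They also bounded the virial coefficients in terms of the same sum over trees, improving the estimates of Lebowitz and Penrose \cite{LP} and of Groeneveld \cite{Gr67}.

The cluster criterion has been reached by several routes. The proofs in \cite{FP,FPS,FN} use Penrose's partition of the set of connected graphs into intervals indexed by trees \cite{Pen}. Faris \cite{Far} treated soft repulsions by means of a connected graph identity. Jansen \cite{Jan19} and Jansen and Kolesnikov \cite{JK}, following \cite{BFP}, use the Kirkwood--Salsburg equations. They pass to graphs with arbitrarily many roots and exhibit a supersolution of the resulting infinite hierarchy. Fialho \cite{Fia} gave an inductive proof that is specific to discrete hard-core systems.

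The virial bound has so far required a separate and longer argument. The one in \cite{FN}, built on work of Ramawadh and Tate \cite{RT}, expands the coefficients in Bell polynomials, concatenates Penrose trees and classifies them by the number of pieces into which they split. Jansen \cite{Jan21} recovered the resulting radius from recurrences for doubly connected graphs, which involve a M\"obius inversion over set partitions.

\medskip

Our objective is to obtain both theorems of \cite{FN} from one observation. Mark a neighbor of the root of a connected graph, delete it, and look at the component of the root. This divides the graph into two smaller connected graphs, and the optional edges between them add up to a product of Boltzmann factors. A tree divides in the same way (Lemma \ref{lem:split}). The recursion involves only two pieces and never leaves the class of connected graphs with one root, so the comparison between graphs and trees is an immediate induction. After integration, the same recursion says that the ratio $\Gamma$ of density to fugacity satisfies $\Gamma=1+K\Gamma$, with an explicit bound on the series $K$. This controls $1/\Gamma$, which is the quantity that appears in Lagrange's formula for the virial coefficients.

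Sections \ref{sec:pfcluster} and \ref{sec:pfvirial} contain the complete proofs. Apart from elementary measure theory, we quote only Mayer's identity and the Lagrange inversion formula. The Kirkwood--Salsburg methods give further results that we do not address, on correlation functions and on potentials with an attractive part.

Several ingredients have precedents. The graph half of Lemma \ref{lem:split} is a coefficient form of the telescoping of ratios of partition functions used in recursive methods, such as \cite{MP}. It may also be close to the identity of \cite{Far}, whose text we were unable to consult, and we claim no priority for it. The summation of trees in Section \ref{ssec:trees} is the standard one \cite{FP,FN}. The idea of estimating $1-1/\Gamma$ before applying Lagrange inversion comes from \cite{RT,FN}. Our contribution is to pair the one-step graph identity with an inequality for trees, and to show that this pair replaces both the partition scheme and all the combinatorics of the virial proof.

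\section{Assumptions and definitions}\label{sec:def}

We consider particles in $\R^d$ at inverse temperature $\beta$, interacting through a measurable symmetric pair potential $\phi$. We write $w=\e^{-\beta\phi}$ and $f=w-1$. The interaction is assumed to be:
\begin{itemize}
\item \emph{Repulsive:} $0\le\phi\le\infty$.
\item \emph{Translation invariant:} $\phi(x,y)$ depends only on $x-y$.
\item \emph{Tempered:} $C(\beta):=\int_{\R^d}|f(0,x)|\,dx<\infty$.
\end{itemize}
Except in Remark \ref{rem:real}, repulsion is used only through the inequality $|w|\le1$, so $w$ may be complex.

Given points $x_i$, abbreviate $w_{ij}=w(x_i,x_j)$ and $f_{ij}=f(x_i,x_j)$. Two vertices of a rooted tree are \emph{siblings} if they have the same parent. The \emph{graph weight} of a graph $G$ and the \emph{tree weight} of a rooted tree $\tau$ are, respectively,
\begin{equation}\label{eq:weights}
\prod_{\{i,j\}\in E(G)}f_{ij}
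\qquad\text{and}\qquad
\prod_{\{i,j\}\in E(\tau)}|f_{ij}|\prod_{\{i,j\}\text{ siblings}}|w_{ij}|\;.
\end{equation}
Equivalently, each vertex of $\tau$ located at $x$, with children at $y_1,\dots,y_k$, contributes the factor
\[
\varphi_k(x;y_1,\dots,y_k)\;=\;\prod_{i=1}^k|f(x,y_i)|\prod_{1\le i<j\le k}|w(y_i,y_j)|\;.
\]
Let $\omega^T_n(x_1,\dots,x_n)$ be the sum of the graph weights of the connected graphs on $\{1,\dots,n\}$. Let $B_n(x_0;x_1,\dots,x_n)$ be the sum of the tree weights of the trees on $\{0,\dots,n\}$ rooted at $0$. In particular $\omega^T_1=B_0=1$. Throughout, the term $n=0$ of a series of $n$-fold integrals is the integrand itself, and $\varphi_0=1$.

The grand canonical partition function in a bounded region $\Lambda$ is
\[
\Xi_\Lambda(z)\;=\;1+\sum_{n\ge1}\frac{z^n}{n!}\int_{\Lambda^n}\prod_{i<j}w_{ij}\;dx_1\cdots dx_n\;.
\]
Expanding $\prod(1+f_{ij})$ into graphs and grouping them by connected components gives Mayer's identity \cite[Chapter 4]{Rue},
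\begin{equation}\label{eq:mayer}
\Xi_\Lambda(z)\;=\;\exp\sum_{n\ge1}\frac{z^n}{n!}\int_{\Lambda^n}\omega_n^T\;dx_1\cdots dx_n\;,
\end{equation}
valid whenever the series in the exponent converges absolutely. The \emph{cluster expansions} of the pressure in finite and infinite volume are
\begin{equation}\label{eq:cluster}
\beta P_\Lambda(z)=\sum_{n\ge1}\frac{b_n(\Lambda)}{n!}z^n\;,\qquad
\beta p(z)=\sum_{n\ge1}\frac{b_n}{n!}z^n\;,
\end{equation}
with
\[
b_n(\Lambda)=\frac1{|\Lambda|}\int_{\Lambda^n}\omega^T_n\;dx_1\cdots dx_n\;,\qquad
b_n=\int_{\R^{d(n-1)}}\omega^T_n(0,x_2,\dots,x_n)\,dx_2\cdots dx_n\;.
\]
These integrals converge absolutely: a connected graph has a spanning tree, $|f|\le2$, and the product of $|f|$ over a tree with $m$ edges and a fixed root integrates to $C(\beta)^m$. By dominated convergence, $b_n(\Lambda)\to b_n$ along van Hove sequences.

The density is the formal series $\rho=z\Gamma(z)$, where
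\begin{equation}\label{eq:Gamma}
\Gamma(z)\;=\;\frac{d(\beta p)}{dz}\;=\;\sum_{n\ge0}\frac{b_{n+1}}{n!}z^n\;.
\end{equation}
Inverting it and substituting in \eqref{eq:cluster} defines the \emph{virial expansion}
\[
\beta p\;=\;\sum_{n\ge1}\frac{\beta_n}{n!}\rho^n\;.
\]
We write $\mathcal R_{\rm cluster}$ and $\mathcal R_{\rm Vir}$ for the radii of convergence of the two infinite-volume expansions. They will be estimated through the \emph{vertex sum} and the \emph{tree sum},
\[
\Psi(\mu)=\sum_{n\ge0}\frac{\mu^n}{n!}\int_{\R^{dn}}\varphi_n(0;x_1,\dots,x_n)\,dx\;,\qquad
\cB(r)=\sum_{n\ge0}\frac{r^n}{n!}\int_{\R^{dn}}B_n(0;x_1,\dots,x_n)\,dx\;.
\]

\section{Results on cluster expansions}

\subsection{Basic convergence result}

We begin with the translation-invariant form of the criterion \cite[Theorems 3.1, 3.4 and 3.5]{FN}.

\begin{theorem}\label{th:basic}
Let $\mu>0$. The expansions \eqref{eq:cluster} converge absolutely, and uniformly in $\Lambda$ and $z$, on the disc $|z|\le\mu/\Psi(\mu)$. For such $z$, the iterates of the map $\Pi_z(u)=|z|\Psi(u)$ started at $\mu$ decrease to a fixed point $\Pi_z^\infty(\mu)$, and
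\[
|\beta P_\Lambda(z)|,\ |\beta p(z)|\;\le\;|z|\,\cB(|z|)\;\le\;\Pi_z^\infty(\mu)\;\le\;\cdots\;\le\;\Pi_z(\mu)\;\le\;\mu\;.
\]
\end{theorem}

\subsection{Convergence in general measure spaces}

Let $S$ be a measurable space. Let $\nu$ be a possibly complex measure on $S$, that is, a $\sigma$-finite positive measure $|\nu|$ multiplied by a measurable phase. Let $w:S^2\to\mathbb C$ be measurable and symmetric, with $|w|\le1$. We define $f$, $\varphi_n$, $\omega^T_n$ and $B_n$ as before. For $|\nu|(\Lambda)<\infty$ we define $\Xi_\Lambda(\nu)$ by replacing each $z\,dx_i$ with $\nu(dx_i)$; identity \eqref{eq:mayer} holds with the same replacement.

The \emph{absolute pinned expansion}, the tree sum and the vertex operator are
\begin{align*}
|\bGamma|(x)&=\sum_{n\ge0}\frac1{n!}\int_{S^n}\bigl|\omega^T_{n+1}(x,x_1,\dots,x_n)\bigr|\prod_{i=1}^n|\nu|(dx_i)\;,\\
\bB(x)&=\sum_{n\ge0}\frac1{n!}\int_{S^n}B_n(x;x_1,\dots,x_n)\prod_{i=1}^n|\nu|(dx_i)\;,\\
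\bPsi(\bmu)(x)&=\sum_{n\ge0}\frac1{n!}\int_{S^n}\varphi_n(x;x_1,\dots,x_n)\prod_{i=1}^n\bmu(x_i)\,|\nu|(dx_i)\;,
\end{align*}
where $\bmu:S\to[0,\infty]$ is measurable and $0\cdot\infty=0$. The \emph{pinned expansion} $\bGamma$ is the first series without the absolute values.

The next three statements are Theorem 3.12, Proposition 3.13 and Corollary 3.14 of \cite{FN}. Together they form the main result of that paper.

\begin{theorem}\label{th:general}
Suppose that
\begin{equation}\label{eq:cond}
\bPsi(\bmu)\;\le\;\bmu\;.
\end{equation}
\begin{itemize}
\item[(i)] The iterates $\bPsi^N(\bmu)$ decrease pointwise to a function $\bPsi^\infty(\bmu)$. This function satisfies $\bPsi(\bPsi^\infty(\bmu))=\bPsi^\infty(\bmu)$ wherever $\bmu$ is finite.
\item[(ii)] The tree sum satisfies
\[
\bB\;\le\;\bPsi^\infty(\bmu)\;\le\;\cdots\;\le\;\bPsi^N(\bmu)\;\le\;\cdots\;\le\;\bPsi(\bmu)\;\le\;\bmu\;.
\]
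In particular, it is finite wherever $\bmu$ is.
\end{itemize}
\end{theorem}

\begin{proposition}\label{prop:tree}
For all $n\ge0$ and $x_0,\dots,x_n\in S$,
\begin{equation}\label{eq:treebound}
\bigl|\omega^T_{n+1}(x_0,\dots,x_n)\bigr|\;\le\;B_n(x_0;x_1,\dots,x_n)\;.
\end{equation}
Hence $|\bGamma|\le\bB$ term by term. Moreover, also term by term,
\begin{equation}\label{eq:logbound}
\sum_{n\ge1}\frac1{n!}\int_{\Lambda^n}|\omega^T_n|\prod_{i=1}^n|\nu|(dx_i)\;\le\;\int_\Lambda|\bGamma|\,d|\nu|\;.
\end{equation}
\end{proposition}

\begin{corollary}\label{cor:general}
Under \eqref{eq:cond} we have $|\bGamma|\le\bmu$, so $\bGamma$ converges absolutely wherever $\bmu$ is finite. If $\int_\Lambda\bmu\,d|\nu|<\infty$, the cluster expansion of $\ln\Xi_\Lambda(\nu)$ converges absolutely and
\[
|\ln\Xi_\Lambda(\nu)|\;\le\;\int_\Lambda\bmu\,d|\nu|\;.
\]
\end{corollary}

\begin{remark}
The finiteness of $\bmu$ is tacit in \cite{FN}. It is needed to conclude that $\bB$ is finite, because $\bmu\equiv\infty$ always satisfies \eqref{eq:cond}. The hypothesis $\int|f(x,y)|\,|\nu|(dy)<\infty$ made there will not be used.
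\end{remark}

\section{Results on virial expansions}

\subsection{General convergence result}

We return to the setting of Section \ref{sec:def}. Let $r^{**}$ be the radius of convergence of $\cB$, which is positive by Theorem \ref{th:basic}. The following is \cite[Theorem 4.1]{FN}, with the convention $1/\infty=0$.

\begin{theorem}\label{th:virial}
For every $n\ge1$,
\begin{equation}\label{eq:virial}
\frac{|\beta_{n+1}|}{(n+1)!}\;\le\;\frac1{n+1}\biggl[\inf_{0<r\le r^{**}}\Bigl(\frac2r-\frac1{r\,\cB(r)}\Bigr)\biggr]^n .
\end{equation}
Consequently
\[
\mathcal R_{\rm Vir}\;\ge\;R^*\;:=\;\sup_{0<r\le r^{**}}\frac{r}{2-1/\cB(r)}\;.
\]
\end{theorem}

\subsection{Explicit form of the criterion}

In \cite[Corollary 4.6]{FN} the radius $R^*$ is bounded below in terms of the vertex sum. Nothing is lost in that step.

\begin{corollary}\label{cor:virial}
$\displaystyle R^*=\sup_{\mu>0}\frac{\mu}{2\Psi(\mu)-1}$\,.
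\end{corollary}

For instance, the inequality $\Psi(\mu)\le\e^{C(\beta)\mu}$ yields Groeneveld's bound $\mathcal R_{\rm Vir}\ge0.23196/C(\beta)$.

\begin{remark}\label{rem:real}
If $0\le w\le1$, then \eqref{eq:virial} also holds with $\Gamma(-r)$ in place of $\cB(r)$ and with the infimum taken over $0<r<\mathcal R_{\rm cluster}$. In particular $\mathcal R_{\rm Vir}\ge\frac12\mathcal R_{\rm cluster}$. This variant is implicit in the exact formulas of \cite[Section 7]{FN}; we verify it in Section \ref{ssec:last}.
\end{remark}

\section{Proof of the cluster expansion results}\label{sec:pfcluster}

\subsection{Splitting at a neighbor of the root}

Let $X$ be a finite set of labels and $o\notin X$ a further label, the root. Each label $i$ carries a point $x_i\in S$. For $k\ge0$, define:
\begin{itemize}
\item $c_k(o,X)$, the sum of the graph weights of the connected graphs on $\{o\}\cup X$ in which $o$ has degree $k$;
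\item $t_k(o,X)$, the sum of the tree weights of the trees on $\{o\}\cup X$, rooted at $o$, in which $o$ has degree $k$.
\end{itemize}
Put $c=\sum_kc_k$ and $t=\sum_kt_k$. For $o=0$ and $X=\{1,\dots,n\}$ these are $\omega^T_{n+1}$ and $B_n$. Finally, write $w_{aU}=\prod_{j\in U}w_{aj}$.

\begin{lemma}\label{lem:split}
For every $k\ge1$,
\begin{align}
k\,c_k(o,X)\;&=\;\sum_{a,U,Y}f_{oa}\,w_{aU}\;c_{k-1}(o,U)\;c(a,Y)\;,\label{eq:splitc}\\
k\,t_k(o,X)\;&\ge\;\sum_{a,U,Y}|f_{oa}\,w_{aU}|\;t_{k-1}(o,U)\;t(a,Y)\;.\label{eq:splitt}
\end{align}
The sums run over the decompositions $X=\{a\}\sqcup U\sqcup Y$, where $U$ and $Y$ may be empty.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:splitc} is a sum over connected graphs $G$ with a marked neighbor $a$ of $o$. Let $\{o\}\cup U$ be the vertex set of the component of $o$ in $G-a$, and let $Y=X\setminus(\{a\}\cup U)$. Every other component of $G-a$ is adjacent to $a$. Thus $G$ consists of
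\begin{itemize}
\item[(a)] the edge $\{o,a\}$;
\item[(b)] a connected graph on $\{o\}\cup U$ in which $o$ has degree $k-1$;
\item[(c)] a connected graph on $\{a\}\cup Y$;
\item[(d)] an arbitrary set of edges between $a$ and $U$.
\end{itemize}
Conversely, every choice of (b)--(d) gives a marked connected graph with root degree $k$ and with these same sets $U$ and $Y$. The sum over (d) equals $\prod_{j\in U}(1+f_{aj})=w_{aU}$. This proves \eqref{eq:splitc}.

The graph $G$ is a tree exactly when (b) and (c) are trees and (d) is empty. Its tree weight is then the product of $|f_{oa}|$, the tree weights of (b) and (c), and the factors $|w_{aj}|$ for the siblings $j$ of $a$. These siblings lie in $U$ and $|w|\le1$, so the product of the last factors is at least $|w_{aU}|$. This proves \eqref{eq:splitt}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tree}}

We claim that
\begin{equation}\label{eq:ct}
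|c_k(o,X)|\;\le\;t_k(o,X)\qquad\text{for all }k,\ o,\ X\;.
\end{equation}
If $k=0$, both sides equal $1$ when $X$ is empty and $0$ otherwise. For $k\ge1$ the claim follows from Lemma \ref{lem:split} by induction on $|X|$, since $U$ and $Y$ are smaller than $X$. Summing over $k$ gives \eqref{eq:treebound}.

To obtain \eqref{eq:logbound}, replace $1/n!$ by $1/(n-1)!$ and extend the integrals over $x_2,\dots,x_n$ from $\Lambda$ to $S$. \qed

\subsection{Proof of Theorem \ref{th:general}}\label{ssec:trees}

\emph{Part (i).} The operator $\bPsi$ is monotone, so \eqref{eq:cond} makes the iterates decrease. If $\bmu(x)<\infty$, the convergent expression $\bPsi(\bmu)(x)$ dominates every $\bPsi(\bPsi^N(\bmu))(x)$, integrand by integrand. Dominated convergence gives the fixed-point equation at $x$.

\emph{Part (ii).} Let $\bB^N$ be the part of $\bB$ coming from trees of depth at most $N$, and let $\bB^N_n$ be its $n$-th term. Take a tree on $\{0,\dots,n\}$ whose root has $k$ children, and order these in one of the $k!$ possible ways. Removing the root leaves a sequence of $k$ rooted trees. If they have $n_1,\dots,n_k$ non-root vertices, the labels can be distributed in $n!/(n_1!\cdots n_k!)$ ways. Hence, for $n\ge1$,
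\[
\bB^{N+1}_n(x)=\sum_{k\ge1}\frac1{k!}\sum_{n_1+\dots+n_k=n-k}\int_{S^k}\varphi_k(x;y_1,\dots,y_k)\prod_{i=1}^k\bB^N_{n_i}(y_i)\,|\nu|(dy_i)\;.
\]
Summing over $n$ gives $\bB^{N+1}=\bPsi(\bB^N)$. Since $\bB^0=1\le\bPsi(\bmu)\le\bmu$, we get $\bB^N\le\bPsi^N(\bmu)$. Now let $N\to\infty$. \qed

\medskip

By monotone convergence, the last recursion also shows that
\begin{equation}\label{eq:fixed}
\bB\;=\;\bPsi(\bB)\;.
\end{equation}

\subsection{Proof of Corollary \ref{cor:general} and Theorem \ref{th:basic}}

The corollary is the combination of Theorem \ref{th:general}, Proposition \ref{prop:tree} and Mayer's identity.

For Theorem \ref{th:basic} we may assume $z\ne0$. Take $S=\R^d$ and $\nu=z\,dx$. Then $\bB\equiv\cB(|z|)$, and $\bPsi$ maps the constant $u/|z|$ to the constant $\Pi_z(u)/|z|$. So $\bmu\equiv\mu/|z|$ satisfies \eqref{eq:cond}, and Theorem \ref{th:general} gives the assertions on $\Pi_z$ and $\cB$. By \eqref{eq:treebound}, both series in \eqref{eq:cluster} are dominated term by term by $r\cB(r)\le\mu$, where $r=\mu/\Psi(\mu)$, and also by $|z|\cB(|z|)$. This gives the uniform convergence and the bounds on the pressure. \qed

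\section{Proof of the virial expansion results}\label{sec:pfvirial}

We write $[z^n]F$ for the coefficient of $z^n$ in a formal series $F$, and $F\preceq G$ if $|[z^n]F|\le[z^n]G$ for all $n$.

\subsection{A renewal equation}

\begin{lemma}\label{lem:renewal}
There are formal series $K\preceq K^+$ without constant term such that
\begin{equation}\label{eq:renewal}
\Gamma\;=\;1+K\,\Gamma\qquad\text{and}\qquad 1+K^+\cB\;\preceq\;\cB\;.
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
\kappa(o,a,U)=f_{oa}w_{aU}\sum_{k\ge1}\frac{c_{k-1}(o,U)}{k}\;,\qquad
\kappa^+(o,a,U)=|f_{oa}w_{aU}|\sum_{k\ge1}\frac{t_{k-1}(o,U)}{k}\;.
\]
Then $|\kappa|\le\kappa^+$ by \eqref{eq:ct}. Divide the relations of Lemma \ref{lem:split} by $k$ and sum over $k$. For $X=\{1,\dots,n\}$ with $n\ge1$, the result is
\begin{equation}\label{eq:linear}
c(0,X)=\sum_{a,U,Y}\kappa(0,a,U)\,c(a,Y)\;,\qquad
t(0,X)\ge\sum_{a,U,Y}\kappa^+(0,a,U)\,t(a,Y)\;.
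\end{equation}
Fix $x_0=0$ and define
\[
K(z)\;=\;\sum_{m\ge1}\frac{z^m}{(m-1)!}\int_{\R^{dm}}\kappa\bigl(0,1,\{2,\dots,m\}\bigr)\,dx_1\cdots dx_m\;.
\]
Define $K^+$ in the same way from $\kappa^+$. The integrals converge absolutely, because $\kappa^+(0,a,U)\le t(0,\{a\}\cup U)$ by \eqref{eq:linear}.

Now integrate \eqref{eq:linear} over $x_1,\dots,x_n$, starting with the variables labeled by $Y$. By translation invariance, $c(a,Y)$ integrates to $|Y|!\,[z^{|Y|}]\Gamma$ and $t(a,Y)$ to $|Y|!\,[z^{|Y|}]\cB$, whatever the value of $x_a$. There are $n!/\bigl((m-1)!\,(n-m)!\bigr)$ decompositions with $|U|=m-1$. After division by $n!$ we obtain
\[
[z^n]\Gamma=\sum_{m=1}^n[z^m]K\cdot[z^{n-m}]\Gamma\;,\qquad
[z^n]\cB\ge\sum_{m=1}^n[z^m]K^+\cdot[z^{n-m}]\cB\;.
\]
Since $\Gamma(0)=\cB(0)=1$, this is \eqref{eq:renewal}.
\end{proof}

\subsection{Proof of Theorem \ref{th:virial}}\label{ssec:pfvir}

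We use the Lagrange inversion formula in the following form \cite[Section 5.4]{Sta}. If $\rho=z\Gamma(z)$ with $\Gamma(0)\ne0$, and $P$ is any formal series, then
\[
[\rho^{n+1}]\,P(z(\rho))\;=\;\frac1{n+1}\,[z^n]\,P'(z)\,\Gamma(z)^{-n-1}\;.
\]
For $P=\beta p$ we have $P'=\Gamma$, and $1/\Gamma=1-K$ by \eqref{eq:renewal}. Thus
\[
\frac{\beta_{n+1}}{(n+1)!}\;=\;\frac1{n+1}\,[z^n]\bigl(1-K(z)\bigr)^n\;.
\]
Let $r>0$ be such that $\cB(r)<\infty$. The second relation in \eqref{eq:renewal} gives $K^+(r)\le1-1/\cB(r)$. As $(1-K)^n\preceq(1+K^+)^n$, we conclude that
\[
\frac{|\beta_{n+1}|}{(n+1)!}\;\le\;\frac1{n+1}\Bigl(\frac{1+K^+(r)}{r}\Bigr)^n\;\le\;\frac1{n+1}\Bigl(\frac2r-\frac1{r\,\cB(r)}\Bigr)^n .
\]
This covers all $0<r<r^{**}$. The endpoint, if finite, follows by letting $r\uparrow r^{**}$. The root test gives the bound on $\mathcal R_{\rm Vir}$. \qed

\subsection{Proof of Corollary \ref{cor:virial} and Remark \ref{rem:real}}\label{ssec:last}

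Given $\mu>0$, put $r=\mu/\Psi(\mu)$. Theorem \ref{th:basic} gives $\cB(r)\le\Psi(\mu)$, so $r\le r^{**}$ and
\[
\frac{r}{2-1/\cB(r)}\;\ge\;\frac{\mu}{2\Psi(\mu)-1}\;.
\]
Conversely, given $0<r<r^{**}$, put $\mu=r\cB(r)$. Then $\Psi(\mu)=\cB(r)$ by \eqref{eq:fixed}, and the two sides of the last display are equal. Since the endpoint $r^{**}$ does not affect the supremum, the corollary follows.

Suppose now that $0\le w\le1$, so that $f\le0$. Induction in \eqref{eq:splitc} gives $(-1)^{|X|}c_k(o,X)\ge0$, which is the classical alternation of signs \cite{Gr62}. Hence $\Gamma(-z)$ and $K(-z)$ have nonnegative coefficients, and \eqref{eq:renewal} holds with these two series in the roles of $\cB$ and $K^+$. Section \ref{ssec:pfvir} then applies to every $0<r<\mathcal R_{\rm cluster}$. As $2-1/\Gamma(-r)\le2$, it gives $\mathcal R_{\rm Vir}\ge r/2$ for all such $r$. \qed

\end{document}
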